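\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\tX}{\tilde X}
\newcommand{\step}[2]{\vskip 8pt\noindent\emph{Step #1. #2}\ }

\begin{document}

\title{A short proof of the 4-dimensional light bulb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gabai's theorem that homotopic 2-spheres with a common transverse sphere in a 4-manifold are isotopic when the fundamental group has no element of order two. Surgery on the transverse sphere turns the spheres into two discs spanning one circle. Shrinking one disc and expanding the other produces a loop of embedded circles, and an intersection count shows that this loop is contractible. Only general position, isotopy extension and classical algebraic topology are used. The manifold need not be orientable.
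\end{abstract}

\maketitle

\section{Introduction}

It follows from Smale's classification of immersions \cite{Sm1} that homotopic embedded 2-spheres in an orientable 4-manifold are regularly homotopic. They need not be isotopic, as the knotted spheres in $S^4$ show. In 2017 Gabai \cite{Ga1} found a geometric hypothesis under which the distinction disappears. The purpose of this paper is to give a short, self-contained proof of his result.

All manifolds and embeddings are smooth. An embedded 2-sphere $G$ in a 4-manifold is a \emph{transverse sphere} for a surface $R$ if its normal bundle is trivial and $G\cap R$ is a single transverse point.

\begin{theorem}[Gabai]\label{main}
Let $M$ be a connected 4-manifold whose fundamental group has no element of order two, and let $R_0,R_1\subset M$ be embedded 2-spheres with a common transverse sphere $G$. Then $R_0$ and $R_1$ are ambiently isotopic if and only if they are homotopic. If they are homotopic and coincide near $G$, then there is such an isotopy that is the identity on a neighborhood of $G$.
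\end{theorem}

\begin{remarks}
i) This is Theorem 1.2 of \cite{Ga1}, except that we do not assume $M$ orientable.

ii) Schwartz \cite{Sch} showed that the hypothesis on $\pi_1(M)$ cannot be dropped. For orientable $M$ with 2-torsion, Gabai gave a normal form and Schneiderman and Teichner \cite{ST} gave the complete classification. Those results are not reproved here, but see Proposition \ref{torsion}.

iii) We regard spheres as oriented submanifolds. The statement for parametrized spheres follows, because the group of diffeomorphisms of $D^2$ fixed near the boundary is connected \cite{Sm2}.
\end{remarks}

After surgery on $G$, Theorem \ref{main} becomes a statement about discs with the same boundary.

\begin{theorem}\label{discs}
Let $X$ be a connected 4-manifold without boundary whose fundamental group has no element of order two. Let $D_0,D_1\subset X$ be embedded discs that have the same boundary $c$ and coincide near $c$. Let $\Sigma$ be the mapped 2-sphere formed by $D_0$ and $D_1$ after a common open collar is deleted. If $\Sigma$ is null-homotopic in $X\setminus c$, then $D_0$ is carried to $D_1$ by an ambient isotopy with compact support in $X\setminus c$.
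\end{theorem}

Here is the idea of the proof. Shrink $D_0$ within itself to a tiny disc near $c$, and then expand that disc to $D_1$. The boundary of the moving disc traces a loop of embedded circles. If this loop is contractible, then isotopy extension lets us hold the boundary still. A homotopy from $D_0$ to $D_1$ does contract the loop, but finitely many of the circles in the contraction have a double point. Each double point has a sign and a label $g\in\pi_1(X)$, and we show that nothing else about it matters. The label $1$ contributes nothing. For $g\neq 1$, the pairs of points of the disc that the homotopy identifies with label $g$ form closed curves. Our double points occur where such a pair lies on one of the shrinking circles, that is, where the inner and the outer point exchange roles. Along a closed curve this happens equally often in each direction, so the double points cancel. The count gives no information when $g=g^{-1}$.

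Several proofs of Theorem \ref{main} are known. Gabai shadows a regular homotopy by tubed surfaces and then removes the tubes. Schneiderman and Teichner compare systems of Whitney discs, and give a second proof by ambient Morse theory on a concordance \cite{ST}. The proof closest to ours, and the simplest previously known to us, is that of Kosanovi\'c and Teichner \cite{KT1}. It has four ingredients: an identification of a space of discs with a loop space of arcs \cite{KT2}; Dax's computation \cite{Da} of the fundamental group of the space of arcs, which involves a homomorphism defined on $\pi_3$; a symmetry property of the resulting Dax invariant; and a calculation placing each $g+g^{-1}$ in the image of that homomorphism. We use closed circles in the surgered manifold instead of arcs, and we never define an invariant. The first ingredient then reduces to isotopy extension and a degree count. Of the second we need only an elementary part, which we prove. The third becomes the fact that a boundary has intersection number zero, and the fourth is not needed.

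The individual tools have a history. Shrinking a disc to obtain a loop of embeddings is a trick of Cerf \cite{Ce}, used in dimension four in \cite{BG} and \cite{KT1}. The spins of \S\ref{spinning} are those of Budney and Gabai \cite{BG}. Sections \ref{spinning} and \ref{families} are a version for circles of the easy half of Dax's theorem. Gabai \cite{Ga2} gave a direct proof of that theorem for arcs, and Kosanovi\'c \cite{Ko} treated circles, including the effect of sliding a spin around the circle. Counting labelled double points by intersecting with a diagonal also appears in work of Cha \cite{Ch}. The surgery that relates spheres to spanning discs is used in \cite[\S10]{Ga1} in the opposite direction. None of the results of these papers is assumed.

In \S\ref{spinning} we show that a spin is determined by its label. In \S\ref{families} we express the boundary of a 2-parameter family of circles as a product of spins. Theorem \ref{discs} is proved in \S\ref{spanning} and Theorem \ref{main} in \S\ref{proof}. Two applications are given in \S\ref{applications}.

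\section{Spinning circles}\label{spinning}

Let $I=[0,1]$. General position refers to Thom's multijet transversality theorem \cite[Ch.~II]{GG}. \emph{Geodesic interpolation} between two nearby maps into a Riemannian manifold is the homotopy along short geodesics. We use the isotopy extension theorem with a parameter (\cite[Ch.~8]{Hi}, \cite{Pa}) in the following form. Let $f_{s,\tau}$, $(s,\tau)\in I\times I$, be a smooth family of embeddings of a compact manifold in a manifold without boundary. Then there is a smooth family of compactly supported diffeomorphisms $\phi_{s,\tau}$ with $\phi_{s,0}=\id$ and $\phi_{s,\tau}f_{s,0}=f_{s,\tau}$, and $\phi_{s,\tau}=\id$ for each $s$ such that $f_{s,\tau}$ is independent of $\tau$.

Let $X$ be a connected 4-manifold without boundary, $p:\tX\to X$ its universal cover, and $\pi$ the group of covering transformations. Fix an orientation of $\tX$. A \emph{circle} is a smooth map $f:S^1\to\tX$. Let $E$ be the space of circles $f$ for which $pf$ is an embedding, with the $C^\infty$ topology. Paths and homotopies in $E$ may be assumed smooth.

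Write a point of $\BR^4$ either as $(u_1,u_2,u_3,u_4)$ or as $(a,b,w)$, where $w=u_3+iu_4\in\BC$. In the cube $B=[-2,2]^4$ consider the segments
\[K=\{(a,0,1)\},\qquad L=\{(0,b,0)\},\]
oriented by $a$ and $b$. Fix a smooth $\rho:\BR\to[0,1]$, supported in $(-1,1)$, with $\rho(0)=1$.

\begin{definition}
A \emph{box} on $f\in E$ with \emph{label} $g\in\pi$ is an orientation preserving embedding $\beta:B\to\tX$ such that $p\beta$ is an embedding, the preimage of $pf(S^1)$ under $p\beta$ is $K\cup L$, and
\[\beta(K)\subset f(S^1),\qquad \beta(L)\subset gf(S^1),\]
both inclusions respecting orientations. For $w\in\BC$ with $|w|=1$, modify $f$ by replacing $\beta(a,0,1)$ with
\[\beta\bigl(a,\,0,\,1+\rho(a)(w-1)\bigr).\]
The new strand misses $\beta(L)$, since its last coordinate at $a=0$ is $w\neq0$. As $w$ goes once around the unit circle we obtain a loop in $E$ based at $f$, called the \emph{spin} of $\beta$.
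\end{definition}

\begin{lemma}\label{boxes}
Two boxes on $f$ with the same label have spins that are homotopic as loops based at $f$.
\end{lemma}

\begin{proof}
It suffices to join the two boxes by a path of boxes on $f$ with the given label $g$. A box $\beta$ determines the arc $\gamma(t)=\beta(0,0,t)$, $t\in[-2,2]$, and the vector fields $v_j=\partial\beta/\partial u_j$, $j=1,2,4$, along it. They have the following properties.

(a) $p\gamma$ is an embedded arc that meets $pf(S^1)$ only at $t=0,1$, and is not tangent to it. There are $x\neq y$ in $S^1$ with $\gamma(1)=f(x)$ and $\gamma(0)=gf(y)$.

(b) $(v_1,v_2,\gamma',v_4)$ is a positive frame, $v_1(1)$ is a positive multiple of $f'(x)$, and $v_2(0)$ is a positive multiple of $(gf)'(y)$.

\noindent Call any $(\gamma,v_1,v_2,v_4)$ satisfying (a) and (b) a \emph{framed core}.

\step{1}{Any two framed cores are joined by a path of framed cores.}
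The space of ordered pairs of distinct points of $S^1$ is connected, and so is the complement of a line in $\BR^4$. Hence we can move the germs of the first arc at $t=0,1$ to those of the second, keeping them as in (a). Since $\tX$ is simply connected, this motion extends to a homotopy from the first arc to the second. In general position a 1-parameter family of arcs in a 4-manifold consists of embedded arcs and misses a given curve. So we may assume that (a) holds throughout the homotopy. Carry the frame along subject to (b).

It remains to compare two frames on the same arc. Their components along $\gamma'$ can be changed linearly. Modulo $\gamma'$ they differ by a path $A:[-2,2]\to\GL^+_3(\BR)$, and (b) says that each of $A(0)$, $A(1)$ lies in the stabilizer of a certain ray. Such a stabilizer is connected, and it contains a loop that generates $\pi_1(\GL_3^+(\BR))$, namely the rotations about the ray. Therefore $A$ can be deformed through such paths to the constant path at the identity.

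\step{2}{Passing from framed cores to boxes.}
To \emph{thin} a map is to precompose it with $u\mapsto(\epsilon u_1,\epsilon u_2,u_3,\epsilon u_4)$ for small $\epsilon>0$. A box is joined to its thinnings by a path of boxes. Suppose that a smooth map, defined near the $u_3$-axis in $B$, induces a framed core and sends $K$ into $f(S^1)$ and $L$ into $gf(S^1)$. By the inverse function theorem it becomes a box after thinning, and one $\epsilon$ serves for any compact family of such maps.

Give $X$ a metric in which $pf(S^1)$ is a geodesic, and lift it to $\tX$. A framed core determines the map
\[u\mapsto\exp_{\gamma(u_3)}(u_1v_1+u_2v_2+u_4v_4),\]
which is of the kind just described. By Step 1, the two maps obtained in this way from our boxes are joined through maps of that kind. Finally, join each box to the map obtained from its own framed core by geodesic interpolation. The interpolating maps all have that framed core, and they send $K$ and $L$ into $f(S^1)$ and $gf(S^1)$ because these curves are geodesics. Thinning gives the required path of boxes.
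\end{proof}

\begin{corollary}\label{central}
Fix $f\in E$ and $g\in\pi$. Take any loop in the path component of $f$ that is freely homotopic to a spin with label $g$, and connect it to $f$ by any path. The resulting element $m_g\in\pi_1(E,f)$ depends only on $g$. In particular, $m_g$ is central.
\end{corollary}

\begin{proof}
The element in question is represented by the spin of a box $\beta$ on some $f_0$, connected to $f$ by some path $f_s$ with $f_1=f$. Extend $pf_s$ to an ambient isotopy of $X$, and lift this to an isotopy $\phi_s$ of $\tX$ starting at the identity. It commutes with $\pi$, so $\phi_s\beta$ is a box on $f_s$ with label $g$. The spins of these boxes show that our element is the spin of $\phi_1\beta$, and Lemma \ref{boxes} applies. Conjugating $m_g$ only changes the connecting path, so $m_g$ is central.
\end{proof}

\section{Two-parameter families of circles}\label{families}

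Let $P$ be a rectangle in the plane, and let $F_q$, $q\in P$, be a smooth family of circles with $F_q\in E$ for $q\in\partial P$.

\begin{definition}
A \emph{crossing} of $F$ with \emph{label} $g$ is a point $(y,x,q)\in S^1\times S^1\times P$ with $x\neq y$ and $F_q(x)=gF_q(y)$. The family is \emph{generic} if each $pF_q$ is an immersion that identifies at most one pair of points, and if at each crossing the map
\begin{equation}\label{difference}
(y,x,q)\mapsto F_q(x)-gF_q(y),
\end{equation}
read in a positive chart of $\tX$, has nonzero Jacobian. The sign of this Jacobian is the \emph{sign} of the crossing. Let $n_g(F)$ be the sum of the signs of the crossings with label $g$.
\end{definition}

In a 4-manifold, having a singular point is a condition of codimension three on a circle, having a double point is of codimension two, and identifying more than one pair of points is of codimension four. So a small perturbation rel $\partial P$ makes $F$ generic. By compactness, a generic family has only finitely many \emph{singular} parameters $q$, those with $F_q\notin E$. Each gives exactly two crossings, $(y,x,q)$ and $(x,y,q)$, and their labels are inverse to each other.

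\begin{lemma}\label{local}
Let $(y,x,q_0)$ be a crossing of a generic family, with label $g$ and sign $e$. Then the restriction of $F$ to a small counterclockwise loop about $q_0$ is freely homotopic in $E$ to the $e$-th power of a spin with label $g$.
\end{lemma}

\begin{proof}
Take $q_0=0$ and put $f=F_0$. Since the Jacobian is nonzero, $f'(x)$ and $(gf)'(y)$ are independent. So there is a positive chart $\psi:(-3,3)^4\to\tX$, with $p\psi$ injective, in which $pf(S^1)$ appears as the union of the $a$-axis and the $b$-axis. We choose it so that the $a$-axis is the oriented branch of $f$ through $x$ and the $b$-axis is that of $gf$ through $y$.

For a compactly supported $\kappa:(-3,3)\to\BC$ with $|\kappa|\le1$, let $f[\kappa]$ be the circle obtained from $f$ by replacing $\psi(a,0,0)$ with $\psi(a,0,\kappa(a))$. It lies in $E$ exactly when $\kappa(0)\ne0$. Choose such a function $\sigma$ that equals $1$ on $[-2,2]$ and takes values in $[0,1]$. Then $\psi|B$ is a box on $f[\sigma]$ with label $g$, and its spin is $w\mapsto f[\sigma+(w-1)\rho]$. By linear interpolation this loop is homotopic in $E$ to $w\mapsto f[w\sigma]$.

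Let $\delta:\BR^2\to\BC$ be the derivative at $q=0$ of the $\BC$-coordinate of $F_q(x)-gF_q(y)$. The $y$- and $x$-derivatives of \eqref{difference} point along the negative $b$-axis and the positive $a$-axis, so the Jacobian is a positive multiple of $\det\delta$. Thus $\delta$ is invertible and $\det\delta$ has sign $e$. It follows that the lemma holds for the model family $F^1_q=f[\delta(q)\sigma]$.

For $q$ near $0$, join $F^0=F$ to $F^1$ by geodesic interpolation $F^s$. Every $F^s$ equals $f$ at $q=0$ and has the same $\delta$. By the inverse function theorem, $(y,x,0)$ is the only zero of \eqref{difference} for $F^s$ in a neighborhood that is independent of $s$. For small $q$ the circle $F^s_q$ is $C^1$-close to $f$, so $pF^s_q$ is an immersion and can identify only pairs of points close to $\{x,y\}$. Hence $F^s_q\in E$ for all $s$ and all small $q\neq0$. This gives the required homotopy.
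\end{proof}

\begin{lemma}\label{one}
$m_1$ is trivial.
\end{lemma}

\begin{proof}
Choose a chart $\BR^2\times\BC$ of $X$ in which the base circle appears as the line $t\mapsto((t,0),0)$. Let $\omega:\BR\to\BR^2$ be an immersed curve with a single, transverse, double point, such that $\omega(t)=(t,0)$ for $|t|\ge1$ and $\omega(t)\in(-1,1)\times\BR$ for $|t|<1$. Let $h:\BR\to\BR$ be smooth and compactly supported, with $h(t)=t$ on $[-1,1]$. For $s\in I$ and $w\in\BC$, replace the line by
\[t\mapsto\bigl((1-s)\,\omega(t)+s\,(t,0),\ w\,h(t)\bigr),\]
and call the resulting circle $f_{s,w}$. It lies in $E$ if $w\neq0$ or $s=1$. The family $w\mapsto f_{0,w}$ is generic, its only singular parameter is $w=0$, and the label there is $1$. By Lemma \ref{local}, the loop $f_{0,w}$, $|w|=1$, represents $m_1^{\pm1}$. It is contracted in $E$ by first letting $s$ go to $1$ and then letting $w$ go to $0$.
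\end{proof}

\begin{proposition}\label{cancel}
Suppose that $\pi$ has no element of order two. If $F$ is generic and $n_g(F)=0$ for all $g\ne1$, then the loop $F|\partial P$ is null-homotopic in $E$.
\end{proposition}

\begin{proof}
Choose $S\subset\pi$ containing exactly one element of each pair $\{g,g^{-1}\}$ with $g\neq1$. At each singular parameter $q_i$ choose a crossing whose label $g_i$ lies in $S\cup\{1\}$, and let $e_i$ be its sign. Since $g\neq g^{-1}$ for $g\in S$, every crossing with label in $S$ is chosen.

In the complement of the $q_i$, the loop $\partial P$ is a product of small loops about the $q_i$ connected to a base point. By Lemma \ref{local}, Corollary \ref{central} and Lemma \ref{one}, $F|\partial P$ therefore represents
\[\prod_i m_{g_i}^{e_i}=\prod_{g\in S}m_g^{\,n_g(F)}=1.\qedhere\]
\end{proof}

\section{Spanning discs}\label{spanning}

In this section we prove Theorem \ref{discs}.

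\step{1}{Construction of a family of circles.}
Parametrize the discs by embeddings $D_0,D_1:D^2\to X$ that agree near $\partial D^2=S^1$. Since $\Sigma$ is null-homotopic in $X\setminus c$, there is a smooth homotopy $H_t$ from $D_0$ to $D_1$ that is stationary near $\partial D^2$ and keeps the interior of $D^2$ in $X\setminus c$. By compactness there is a thin collar $C$ of $\partial D^2$, on which the homotopy is stationary, such that $H_t^{-1}(H_t(\xi))=\{\xi\}$ for all $\xi\in C$ and all $t$. Lift $H$ to $\tilde H:I\times D^2\to\tX$. Since $\pi$ acts freely, for $g\neq1$ we have
\begin{equation}\label{miss}
\tilde H_t(\xi)\neq g\tilde H_t(\xi')\quad\text{if $t\in\{0,1\}$, or $\xi\in C$, or $\xi'\in C$.}
\end{equation}

Choose a point $o$ in the interior of $C$, and let $h_r(\xi)=o+r(\xi-o)$. Choose $\epsilon>0$ with $h_\epsilon(D^2)\subset C$. On the rectangle $P=I\times[\epsilon,1]$ define
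\[F_{t,r}=\tilde H_t\circ h_r|S^1 .\]
These circles lie in $E$ for $(t,r)\in\partial P$, and $F$ is constant on each of the sides $r=\epsilon$ and $r=1$.

\step{2}{The loop $F|\partial P$ is null-homotopic in $E$.}
Let $F'$ be a generic perturbation of $F$ rel $\partial P$, and fix $g\neq1$. Consider the compact oriented 5-manifold with corners
\[Q=S^1\times S^1\times I\times\{(r,r'):\epsilon\le r\le r'\le1\}\]
and the map
\[\Phi:Q\to\tX\times\tX,\qquad \Phi(y,x,t,r,r')=\bigl(F_{t,r}(x),\,gF_{t,r'}(y)\bigr).\]
The 4-cycle $\Phi|\partial Q$ is a boundary, so its intersection number with the diagonal is zero. By \eqref{miss}, the faces $t=0$, $t=1$, $r=\epsilon$ and $r'=1$ miss the diagonal. The remaining face, $r=r'$, is $S^1\times S^1\times P$, and on it $\Phi$ is the map
\[(y,x,q)\mapsto\bigl(F_q(x),gF_q(y)\bigr).\]
Replacing $F$ by $F'$ changes this map by a homotopy rel boundary. After that, its intersections with the diagonal are exactly the crossings of $F'$ with label $g$, and its intersection number is $\pm n_g(F')$. Thus $n_g(F')=0$ for every $g\neq1$, and Proposition \ref{cancel} applies.

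\step{3}{There is an isotopy from $D_0$ to $D_1$ that fixes the boundary.}
As $(t,r)$ runs along the three sides $t=0$, $r=\epsilon$, $t=1$ of $P$, the maps $H_t\circ h_r:D^2\to X$ form a path of embeddings from $D_0$ to $D_1$. Parametrize this path smoothly as $\Delta_s$, $s\in I$. Since $F$ is constant on the fourth side, Step 2 shows that $\Delta_s|S^1$ is a null-homotopic loop of embeddings of $S^1$ in $X$. Let $f_{s,\tau}$ be a based null-homotopy, so that $f_{s,0}=\Delta_s|S^1$, and $f_{s,\tau}=D_0|S^1$ if $\tau=1$ or $s\in\{0,1\}$. Let $\phi_{s,\tau}$ be given by isotopy extension. Then
\[D_s=\phi_{s,1}\circ\Delta_s\]
is an isotopy from $D_0$ to $D_1$ through discs with boundary $c$.

\step{4}{The isotopy can be made stationary near $c$.}
From now on we regard the discs as submanifolds. Choose a tubular neighborhood $S^1\times\BR^3$ of $c$ that $D_0$ and $D_1$ both meet in $\{(\theta,rz):r\geq0\}$, for some $z\in S^2$. Each $D_s$ is an embedded disc with boundary $c$, so the $S^1$-coordinate and the norm of the $\BR^3$-coordinate are smooth coordinates on a collar of $c$ in $D_s$. Hence for small $\eta>0$ the part of $D_s$ in the tube of radius $\eta$ is a graph
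\[\{(\theta,\,r\,\nu_s(\theta,r)):\theta\in S^1,\ 0\le r\le\eta\},\]
where $\nu_s(\theta,r)\in S^2$ is smooth in all variables and $\nu_0=\nu_1=z$. The map
\[N:S^1\times I\to S^2,\qquad N(\theta,s)=\nu_s(\theta,\eta),\]
is constant on the boundary. Let $k$ be its degree.

The parts of the discs $D_s$ outside the open tube sweep out a 3-chain in $X\setminus c$. It is a homology between $\pm\Sigma$ and the torus $(\theta,s)\mapsto(\theta,\eta N(\theta,s))$. On the boundary $S^1\times S^2$ of the tube, this torus is homologous to $\pm k\mu$, where $\mu$ is an $S^2$ fiber. Since $\Sigma$ is null-homotopic, $k\mu=0$ in $H_2(X\setminus c)$. But $\mu$ has intersection number $\pm1$ with $D_0\setminus c$, which is a properly embedded, cooriented surface in $X\setminus c$. Therefore $k=0$.

By Hopf's degree theorem $N$ is null-homotopic rel boundary. We can therefore redefine $\nu_s(\theta,r)$, without changing it near $r=\eta$ or for $s\in\{0,1\}$, so that it equals $z$ for all $r$ near $0$. The new discs $D_s$ are still embedded, being graphs inside the tube and unchanged outside it, and they all coincide near $c$. This isotopy extends to an ambient isotopy with compact support in $X\setminus c$. \qed

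\section{Proof of Theorem \ref{main}}\label{proof}

Isotopic spheres are homotopic, so assume that $R_0$ and $R_1$ are homotopic. Passing to the interior, we may assume that $M$ has no boundary.

\step{1}{We may assume that $G$ has a tubular neighborhood $\BC\times S^2$ that $R_0$ and $R_1$ both meet in the fiber $\BC\times\{z\}$.}
If the spheres coincide near $G$, this is only a choice of tubular neighborhood, and nothing is moved. Otherwise, first slide the point $R_1\cap G$ to $z=R_0\cap G$ by an ambient isotopy preserving $G$. Near $G$ each sphere is now the graph of a map from a small disc in $\BC$ to $S^2$ that sends $0$ to $z$. Deform these maps, keeping the value at $0$, to be constant near $0$, and shrink the neighborhood.

\step{2}{Surgery on $G$.}
Form a 4-manifold $X$ from $M\setminus G$ and $S^1\times\BR^3$ by identifying
\[(re^{i\theta},v)\in(\BC\setminus0)\times S^2\quad\text{with}\quad(\theta,rv)\in S^1\times(\BR^3\setminus0),\]
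and let $c=S^1\times0$. Then
\[X\setminus c=M\setminus G,\]
and $D_i=(R_i\setminus G)\cup c$ is a smoothly embedded disc with boundary $c$. The discs $D_0$ and $D_1$ coincide near $c$.

By general position $\pi_1(X\setminus c)\to\pi_1(X)$ is an isomorphism. The map $\pi_1(M\setminus G)\to\pi_1(M)$ is onto, and its kernel is normally generated by a meridian of $G$. That meridian bounds a disc in $R_0\setminus G$, so this map is an isomorphism too. Thus $\pi_1(X)\cong\pi_1(M)$ has no element of order two.

\step{3}{The sphere $\Sigma$ formed by $D_0$ and $D_1$ is null-homotopic in $M\setminus G$.}
This is \cite[Lemma 6.1]{Ga1}, and the argument is essentially that of \cite[Lemma 2.1]{ST}. Let $\tilde M$ be the universal cover of $M$, and $\tilde G$ one lift of $G$. Exactly one lift $\tilde R_i$ of $R_i$ meets $\tilde G$, and it does so in a single transverse point. A homotopy from $R_0$ to $R_1$ lifts to a homotopy from $\tilde R_0$ to some lift of $R_1$, and this homotopy preserves the intersection number with $\tilde G$. Hence that lift is $\tilde R_1$, and the orientations of $R_0$ and $R_1$ agree near $G$. It follows that $\Sigma$ has a lift $\tilde\Sigma$ representing $[\tilde R_0]-[\tilde R_1]=0$ in $H_2(\tilde M)$.

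Let $Y\subset\tilde M$ be the preimage of $M\setminus G$. It is simply connected by Step 2. Its complement is a disjoint union of 2-spheres with trivial normal bundles, so excision gives $H_3(\tilde M,Y)\cong H_1(\tilde M\setminus Y)=0$. Therefore $H_2(Y)\to H_2(\tilde M)$ is injective and $\tilde\Sigma$ is null-homologous in $Y$. By the Hurewicz theorem it is null-homotopic in $Y$.

\vskip 8pt
Theorem \ref{discs} now gives an ambient isotopy carrying $D_0$ to $D_1$, with compact support in $X\setminus c=M\setminus G$. Extended by the identity, it is an ambient isotopy of $M$ that carries $R_0$ to $R_1$ and fixes a neighborhood of $G$ pointwise. \qed

\section{Applications}\label{applications}

We first recover the statement that gives the theorem its name.

\begin{corollary}[Gabai]
Let $R\subset S^2\times S^2$ be an embedded sphere, homologous to $x_0\times S^2$, whose intersection with $G=S^2\times y_0$ is the single transverse point $(x_0,y_0)$. Then an ambient isotopy that fixes each point of $G$ carries $R$ to $x_0\times S^2$.
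\end{corollary}

\begin{proof}
Homologous spheres in $S^2\times S^2$ are homotopic. No sliding is needed in Step 1 of \S\ref{proof}, and the straightening there can be done without moving any point of $G$. Now apply Theorem \ref{main}.
\end{proof}

The hypothesis on the fundamental group was used only in Proposition \ref{cancel}. Without it the argument yields the following bound, which is also a consequence of Gabai's normal form \cite[Theorem 1.3]{Ga1}.

\begin{proposition}\label{torsion}
Let $M$ be a connected orientable 4-manifold whose fundamental group has exactly $k<\infty$ elements of order two. Among any $2^k+1$ mutually homotopic embedded spheres with a common transverse sphere, two are isotopic.
\end{proposition}

\begin{proof}
As in \S\ref{proof} we obtain discs $D_0,\dots,D_{2^k}$ in an orientable manifold $X$. They coincide near their boundary $c$, and any two of them form a null-homotopic sphere in $X\setminus c$. Carry out Step 1 of \S\ref{spanning} for each pair $(D_0,D_i)$, with the same $o$, the same $\epsilon$ and the same lift of $D_0$. Let $\lambda_i\in\pi_1(E)$ be the class of the boundary loop, based at the lift of $c$.

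The count in Step 2 of \S\ref{spanning} still gives $n_g=0$ for $g\neq1$. So the proof of Proposition \ref{cancel} expresses $\lambda_i$ as a product of central elements $m_g^{\pm1}$ with $g$ of order two. For such $g$, the two crossings at a singular parameter both have label $g$. Their signs are opposite, because exchanging $x$ and $y$ reverses the orientation of the source of \eqref{difference}, while $g$ and multiplication by $-1$ preserve that of the target. Applying Lemma \ref{local} to both crossings gives $m_g=m_g^{-1}$.

Thus the $\lambda_i$ take at most $2^k$ values, and $\lambda_i=\lambda_j$ for some $i\neq j$. The loop obtained by shrinking $D_i$ and expanding $D_j$ is then null-homotopic. Steps 3 and 4 of \S\ref{spanning} give an isotopy from $D_i$ to $D_j$ supported in $X\setminus c$, and hence an isotopy between the corresponding spheres.
\end{proof}

\end{document}
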